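\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cyc}{\mathrm{cyc}}
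\newcommand{\TNC}{\mathrm{TNC}_p}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\GK}{\mathrm{GK}}

\begin{document}

\title[Descent without the Gross--Kuz'min Conjecture]{On non-commutative Iwasawa theory\\ and descent without the Gross--Kuz'min Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Sano have deduced a component of the equivariant Tamagawa Number Conjecture for $\mathbb{G}_m$ from their main conjecture of non-commutative Iwasawa theory. The component is cut out by four conditions on characters, which include the Gross--Kuz'min Conjecture and a conjectural derivative formula. By allowing the base field to vary, we remove every condition except the derivative formula, and we need this formula only for linear characters. For each odd prime $p$ it follows that the $p$-part of the equivariant Tamagawa Number Conjecture for $\mathbb{G}_m$, over all Galois extensions of number fields, is equivalent to the conjunction of the cyclotomic main conjectures and the commutative derivative formulas. The key ingredient is unconditional. We show that every number field satisfies the Gross--Kuz'min condition, for a suitable $\ZZ_p$-extension, after a base change in which no $p$-adic place splits.
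\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
In the case of $\mathbb{G}_m$, the equivariant Tamagawa Number Conjecture \cite{BF} describes the leading terms at zero of the Artin $L$-series of a Galois extension of number fields $L/k$. We denote its $p$-component by $\TNC(L/k)$. The usual approach to it is by descent from a main conjecture of Iwasawa theory, and the difficulty in this approach lies in the trivial zeroes of $p$-adic $L$-functions.

Burns, Kurihara and Sano \cite{BKS2} developed such a descent for abelian extensions of arbitrary number fields, and Burns and Sano \cite{BS} extended it to a general Galois extension $E/K$, of group $G$. Their main theorem \cite[Th.~10.15]{BS} derives from a higher rank non-commutative main conjecture the equivariant Tamagawa Number Conjecture over an order $\ZZ_p[G]e_E^*$. Here $e^*_E$ is the sum of the idempotents of the irreducible characters $\chi$ that satisfy the four conditions of \cite[Hyp.~10.12]{BS}. In outline, these are as follows.
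\begin{itemize}
\item[(H1)] The places that split completely in the field cut out by $\chi$ obey a restriction, which concerns in particular the archimedean places.
\item[(H2)] These places account for the entire order of vanishing at zero of the truncated $L$-series of $\chi$.
\item[(H3)] The $\chi$-component of the Gross--Kuz'min Conjecture holds.
\item[(H4)] The $\chi$-component of the Generalized Gross--Stark Conjecture holds.
\end{itemize}
The first two conditions are often false: (H2) fails, for instance, whenever a complex conjugation acts by a non-scalar matrix. The third is a long-standing open problem. In this article we dispense with all three.

\subsubsection{The equivariant Tamagawa Number Conjecture}
We write $\MC(\cK/k)$ for the main conjecture \cite[Conj.~7.4]{BS} for a $p$-adic Lie extension $\cK/k$ of rank one. Given a linear character $\chi$ of $G_k$ and a $\ZZ_p$-extension $k_\infty/k$, we write $\DF(\chi,k_\infty/k)$ for the $\chi$-component of the derivative formula \cite[Conj.~9.7]{BS}. Both are recalled in \S\ref{sec:conj}.

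\begin{theorem}\label{thm:A}
Let $K$ be a number field and $p$ a prime. If $p=2$, assume that $K$ is totally imaginary. Then the following assertions are equivalent.
\begin{itemize}
\item[(i)] For every finite extension $k$ of $K$ and every finite Galois extension $L/k$, the conjecture $\TNC(L/k)$ holds.
\item[(ii)] For every such $k$ and $L$, the conjecture $\MC(L^{\cyc}/k)$ holds, and $\DF(\chi,k_\infty/k)$ holds for every linear character $\chi$ of $G_k$ and every $\ZZ_p$-extension $k_\infty/k$ in which no finite place splits completely.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} is a sharper statement about a single extension $E/K$. It obtains the conjecture over the full group ring $\ZZ_p[G]$ from main conjectures and finitely many commutative derivative formulas. The removal of (H3) is new even for abelian $G$.

\subsubsection{The Gross--Kuz'min Conjecture}
For a $\ZZ_p$-extension $L_\infty/L$ we write $A(L_\infty)$ for the inverse limit of the $p$-parts of the class groups of the rings of $p$-integers of its layers. We say that $\GK(L_\infty/L)$ holds if $A(L_\infty)$ has finite $\Gal(L_\infty/L)$-coinvariants. The Gross--Kuz'min Conjecture asserts this for $L_\infty=L^{\cyc}$.

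When this condition fails, the derivative formula can reduce to $0=0$. We get around this by proving, unconditionally, that the condition always holds after a suitable base change.

\begin{theorem}\label{thm:B}
Let $p$ be any prime and $E$ a finite Galois extension of $\QQ$. Then there exist a prime $n\nmid p[E:\QQ]$, a finite abelian extension $F$ of $\QQ(p^{1/n})$ and a $\ZZ_p$-extension $F_\infty/F$ with the following properties.
\begin{itemize}
\item[(i)] $F\otimes_\QQ E_w$ is a field for every $p$-adic place $w$ of $E$.
\item[(ii)] No finite place of $F$ splits completely in $F_\infty$.
\item[(iii)] $\GK(LF_\infty/LF)$ holds for every subfield $L$ of $E$.
\end{itemize}
\end{theorem}

Property (i) ensures that the new characters introduced by the base change have no trivial zeroes at $p$. The main conjecture alone then controls them, and this lets us return from $EF$ to $E$. The proof of Theorem \ref{thm:B} uses no transcendence theory.

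\subsubsection{Other connections}
The closest precedent is due to Bullach and Hofer \cite[Th.~C]{BH}. For an abelian extension of an imaginary quadratic field in which $p$ does not split, they find non-cyclotomic $\ZZ_p$-extensions that satisfy the Gross--Kuz'min condition, and they use these for descent. The idea of changing the $\ZZ_p$-extension is taken from there. Maksoud \cite{Ma} has a related result for imaginary quadratic fields when $p$ splits, and bounds the Gross defect in general. Our use of auxiliary primes is in the tradition of Kolyvagin, of Taylor and Wiles \cite{TW} and of Mazur and Rubin \cite{MR}.

In the commutative setting there are two other ways of avoiding (H3), and both need different input. Bullach, Burns, Daoud and Seo \cite{BBDS} (see also \cite{BB,DKS}) use the integrality of Rubin--Stark elements for sets of places that need not contain all $p$-adic places. This is not asserted by the main conjecture. Sano \cite{Sa} gives a descent formalism that uses derived Bockstein regulators, and hence derivatives of higher order.

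Our results have the following limits. Unlike \cite[Th.~10.15]{BS}, they require the conjectures over auxiliary base fields. They do not cover $p=2$ when a real place ramifies, and they do not prove the Gross--Kuz'min Conjecture for cyclotomic towers. Finally, the derivative formula remains a hypothesis; Remark \ref{rem:sharp} explains why no formal argument can remove it.

\subsection{General notation}
We fix a prime $p$ and an isomorphism $\CC\cong\CC_p$, and all conjectures are understood relative to this isomorphism. We write $X^\wedge$ for the pro-$p$ completion of an abelian group $X$, and use additive notation for $\ZZ_p$-modules. If $C$ is a finite group, $X$ a $C$-module and $e$ an idempotent of $\ZZ_p[C]$, then $eX$ means $e(\ZZ_p\otimes_\ZZ X)$, or simply $e\cdot X$ if $X$ is a $\ZZ_p$-module.

For a number field $k$ we write $G_k$ for its absolute Galois group, $k^{\cyc}$ for its cyclotomic $\ZZ_p$-extension and $\Gamma_k$ for $\Gal(k^{\cyc}/k)$. Characters are $\CC_p$-valued and have open kernel. We write $\mathrm{R}(k)$ for the group of virtual characters of $G_k$, and $k_\chi$ for the field cut out by a character $\chi$. A decomposition group at $v$ is denoted by $G_v$, and an archimedean place is said to ramify if $G_v\neq1$. A finite group is $p$-elementary if it is the direct product of a $p$-group and a cyclic group of order prime to $p$.

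\section{Auxiliary cyclic extensions}\label{sec:cft}

In this section we record two consequences of class field theory.

\subsection{Norms of units}
Let $L'/L$ be a cyclic extension of number fields whose group $\Delta$ has $p$-power order. Let $C$ be a cyclic group of automorphisms of $L'$, of order prime to $p$, that commutes with $\Delta$, and let $e\in\ZZ_p[C]$ be an idempotent of augmentation zero. Thus $e$ annihilates every module on which $C$ acts trivially.

Fix a finite $C$-stable set $S$ of places of $L$ that contains the archimedean places and those ramified in $L'$. The local reciprocity maps give a homomorphism
\[ \varrho: e\cO_{L,S}^\times\to e\bigl({\bigoplus}_{w\in S}\Delta_w\bigr),\]
where $\Delta_w$ is the decomposition group at $w$. The next result is a variant of Chevalley's ambiguous class number formula.

\begin{lemma}\label{lem:norm}
The index of $\N_{L'/L}(e\cO^\times_{L',S})$ in $\ker(\varrho)$ is at most $|\cok(\varrho)|\cdot|e\Cl(L)|$.
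\end{lemma}

\begin{proof}
Write $I_{L'}$ for the idele group, $I_{L',S}$ for the group of $S$-ideles, $\mathcal{C}$ for the idele class group and $A$ for the $S$-class group of $L'$. There is an exact sequence
\[ 0\to\cO_{L',S}^\times\to I_{L',S}\to\mathcal{C}\to A\to0,\]
and $\hat H^0(\Delta,I_{L',S})=\bigoplus_{w\in S}\Delta_w$. The group $C$ acts trivially on $\hat H^0(\Delta,\mathcal{C})=\Delta$, and $H^1(\Delta,\mathcal{C})=0$. Hence $e\hat H^i(\Delta,\mathcal{C})=0$ for all $i$, and so $\ker(\varrho)/\N_{L'/L}(e\cO^\times_{L',S})$ is a quotient of $e\hat H^{-2}(\Delta,A)$. Since $A$ is finite, its order is at most $|e\hat H^{-1}(\Delta,A)|\le|eA_\Delta|$.

The maximal abelian extension of $L$ inside the class field of $L'$ belonging to $A$ has Galois group $A_\Delta$ over $L'$, and Galois group $I_L/L^\times\N_{L'/L}(I_{L',S})$ over $L$. As $e\Delta=0$, these groups have the same $e$-part. The $e$-part of the second is an extension of $e\Cl_S(L)$ by $\cok(\varrho)$, and the claim follows.
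\end{proof}

\subsection{Characters with prescribed local components}
We need a form of the Grunwald--Wang Theorem that controls the additional ramification.

\begin{lemma}\label{lem:GW}
Let $k$ be a number field of odd degree and $M/k$ a cyclic extension of prime degree $m\nmid p(p-1)$. Let $N\geq1$, let $Q$ be a finite set of places of $k$ and, for $v\in Q$, let $\nu_v$ be a character of $k_v^\times$ of order dividing $p^N$. If $p=2$, assume that each $\nu_v$ is trivial on $2^{2^{N-1}}$.

Then there is an idele class character $\nu$ of $k$, of order dividing $p^N$, that has component $\nu_v$ at each $v\in Q$ and is unramified at each finite place outside $Q$ that splits in $M$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of finite places outside $Q$ that do not split in $M$. The subgroup $H:=k^\times I_k^{p^N}\prod_v\cO_v^\times$, where $v$ runs over the finite places outside $Q\cup Z$, is closed in $I_k$. It suffices to show that $\prod_{v\in Q}\nu_v$ is trivial on $H\cap\prod_{v\in Q}k_v^\times$. Modulo $p^N$-th powers, an element of this intersection is the image of some $x\in k^\times$ that is a $p^N$-th power in $k_v$ for all $v\in Z$.

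The splitting field of $X^{p^N}-x$ has degree prime to $m$ over $k$. By Chebotarev's theorem, each element of its Galois group is therefore the Frobenius of an unramified place in $Z$, and so fixes a root. Hence $x$ is a $p^N$-th power at almost all places. As $[k:\QQ]$ is odd, \cite[Ch.~X, Th.~1]{AT} implies that either $x\in k^{\times p^N}$, or $p=2$ and $x\in2^{2^{N-1}}k^{\times2^N}$. In both cases $\prod_{v\in Q}\nu_v(x)=1$.
\end{proof}

\section{The Gross--Kuz'min condition after base change}\label{sec:GK}

In this section we prove Theorem \ref{thm:B}. We fix $E$ as in that theorem, set $G:=\Gal(E/\QQ)$ and write $P$ for the set of $p$-adic places of $E$.

\subsection{Regulator maps}
We call a number field $F$ \emph{admissible} if $F\otimes_\QQ E_w$ is a field for $w\in P$. In this case $F_p:=F\otimes_\QQ\QQ_p$ is a field, $\Gal(EF/F)=G$, and $P$ identifies with the set of $p$-adic places of $EF$. We write $\N_w:(EF)_w^\times\to F_p^\times$ for the local norm. For $a\in\ZZ_p^P$ we define
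\[ \cN_a:{\prod}_{w\in P}(EF)_w^{\times,\wedge}\to F_p^{\times,\wedge},\qquad (x_w)_w\mapsto{\sum}_{w}a_w\N_w(x_w),\]
and we set $\cN:=\cN_{(1,\dots,1)}$. We apply these maps to global elements by means of the diagonal embedding; on such elements $\cN$ is the global norm.

Class field theory identifies $H(F):=\Hom_{\rm cont}(G_F,\QQ_p)$ with the space of continuous homomorphisms $F_p^\times\to\QQ_p$ that vanish on $\cO_F[1/p]^\times$. For $\ell\in H(F)$ we consider the map
\[ \beta_\ell:\QQ_p\otimes\cO_{EF}[1/p]^\times\to\QQ_p^P,\qquad u\mapsto(\ell(\N_wu))_{w\in P}.\]
Its image lies in the hyperplane of vectors with sum zero. The following criterion is well known (cf.\ \cite[\S3]{Ma}).

\begin{lemma}\label{lem:crit}
Suppose that $\ell\neq0$ and that $\beta_\ell$ has rank $|P|-1$. If $F_\infty/F$ is the $\ZZ_p$-extension cut out by $\ell$, then $\GK(LF_\infty/LF)$ holds for each subfield $L$ of $E$.
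\end{lemma}

\begin{proof}
By taking norms from $EF$ to $LF$ one sees that the analogue of $\beta_\ell$ for $LF$ also maps onto the hyperplane of vectors with sum zero. Let $\Omega$ be the maximal abelian extension of $LF$ that is pro-$p$, unramified and totally split at $p$ over $LF_\infty$. Then $\Gal(\Omega/LF_\infty)$ is the module of coinvariants of $A(LF_\infty)$.

A continuous homomorphism $\Gal(\Omega/LF)\to\QQ_p$ is determined by its components at the $p$-adic places $v$, and these have the form $a_v\cdot\ell\circ\N_v$ with $a_v\in\QQ_p$. It vanishes on $p$-units, so the vector $(a_v)_v$ is constant. The finitely generated $\ZZ_p$-module $\Gal(\Omega/LF)$ thus has rank one, as required.
\end{proof}

\subsection{The key construction}
We fix a prime $n>2|G|+2$ with $n\neq p$, and set $k:=\QQ(p^{1/n})$. This field is admissible, because $k_p/\QQ_p$ has degree $n$. It has one real place and $r:=(n+1)/2$ archimedean places in all.

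\begin{proposition}\label{prop:key}
Let $F_0$ be an admissible abelian extension of $k$ whose Galois group is generated by at most $|G|$ elements, and let $a\in\ZZ_p^P$ be non-constant. Then there exist a cyclic extension $k'/k$ and an idempotent $e\in\ZZ_p[\Gal(k'/k)]$ of augmentation zero such that
\begin{itemize}
\item[(i)] $F_0\otimes_kk'$ is an admissible field, and
\item[(ii)] in $\QQ_p\otimes_{\ZZ_p}(k'_p)^{\times,\wedge}$, the image of $\cN_a(e\cO_{Ek'}^\times)$ is not contained in the span of $e\cO_{k'}^\times$.
\end{itemize}
\end{proposition}

The idea is to choose $S$-units whose images under $\cN$ and $\cN_a$ include $r+1$ independent vectors, and to arrange that they are norms from a cyclic extension of large $p$-power degree. Their lifts are then units on a non-trivial eigenspace, where the units of $k'$ have rank only $r$.

\begin{proof}
\emph{Step 1: an extension of degree prime to $p$.} Choose a prime $m$ that does not divide $p(p-1)|G|[F_0:\QQ]$, and a cyclic extension $M/k$ of degree $m$ in which the $p$-adic place is inert. Then $F_0\otimes_kM$ is an admissible field. We set $C:=\Gal(M/k)$ and $L:=EM$, so that $\Gal(L/k)=G\times C$.

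There is a unit of $M$ of infinite order whose norm to $k$ is $1$, and its image in $M_p^{\times,\wedge}$ has infinite order. We can therefore fix a primitive idempotent $e\in\ZZ_p[C]$, of augmentation zero, for which the image of $e\cO_M^\times$ in $B:=eM_p^{\times,\wedge}$ spans a non-zero subspace $W$ of $\QQ_p\otimes B$. We write $\cO$ for the discrete valuation ring $e\ZZ_p[C]$ and $\Phi$ for its field of fractions.

Since $m\nmid p(p-1)$, the group $C$ acts trivially on $p$-power roots of unity. Hence $B$ is a free $\cO$-module, of rank $n$. The $\cO$-module $e\cO_M^\times$ has rank $r$, so $s:=\dim_\Phi W$ satisfies $1\le s\le r$. We set
\[ U:=e\cO_L^\times\quad\text{and}\quad B_L:=e{\prod}_{w\in P}L_w^{\times,\wedge}.\]
Then $\cN(U)$ spans $W$. If $\cN_a(U)\not\subseteq W$, we can take $k'=M$. So we assume from now on that
\begin{equation}\label{eq:inW} \cN_a(U)\subseteq W.\end{equation}

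\emph{Step 2: linear algebra.} Set $t:=\max(1,r-s)$. As $n\geq5$, one has
\[ t\le r-1,\qquad r-t\le s,\qquad t+1\le n-s.\]
Choose $u_1,\dots,u_{r-t}$ in $U^G$ such that the vectors $\cN u_i$ are linearly independent over $\Phi$. By Dirichlet's theorem, $\QQ_p\otimes U$ is isomorphic to $\Phi[G]^{r-1}\oplus\Phi[G/G_\infty]$, where $G_\infty$ is a decomposition group at the real place. Its quotient by the span of the $u_i$ contains the trivial character $t$ times, and so surjects onto $\Phi[G]^t$. Hence there is a homomorphism of $\cO[G]$-modules
\[ \sigma=(\sigma_1,\dots,\sigma_t):U\to\cO[G]^t\]
that has finite cokernel and vanishes on each $u_i$.

Since $a$ is non-constant and local norm maps have finite cokernel, the map $(\cN,\cN_a):B_L\to B\oplus B$ has finite cokernel. We can thus choose $z_1,\dots,z_t\in B_L$ such that
\begin{equation}\label{eq:indep} \cN_az_1,\ \cN z_1,\ \dots,\ \cN z_t\ \text{ are linearly independent over $\Phi$ modulo $W$.}\end{equation}

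\emph{Step 3: auxiliary primes.} Let $\mathfrak{X}$ be the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $p$. The $p$-adic places of $L$ are fixed by $C$, so there is an exact sequence
\[ U\to B_L\xrightarrow{\rec}e\mathfrak{X}\to e\Cl(L)\to0.\]
After fixing a generator of $\ZZ_p(1)$, Kummer theory and restriction give a homomorphism
\[ G_{L(\mu_{p^\infty})}\to\Hom_{\ZZ_p}(U,\ZZ_p)\times e\mathfrak{X}.\]
Its projection to the first factor has open image, by Kummer theory. Its projection to the second is surjective, since $C$ acts trivially on $\Gal(L(\mu_{p^\infty})/L)$. The image is stable under $G_L$, which acts on the first factor through the cyclotomic character and on the second trivially. It follows that the image is open in the product.

We identify $\Hom_{\ZZ_p}(U,\ZZ_p)$ with $\Hom_{\cO[G]}(U,\cO[G])$ by sending $\varphi$ to the map $u\mapsto\sum_{g\in G\times C}\varphi(g^{-1}u)g$. After multiplying $\sigma$ and the $z_i$ by a power of $p$, we find elements $\tau_i\in G_{L(\mu_{p^\infty})}$ with image $(\sigma_i,-\rec z_i)$. Fix a power $h$ of $p$ that annihilates $\cok(\sigma)$ and $e\Cl(L)$.

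Now let $N\geq3$ be an integer; none of the choices made so far depends on it. By Chebotarev's theorem there are primes $\mathfrak{q}_1,\dots,\mathfrak{q}_t$ of $L$, unramified and of degree one over distinct rational primes other than $p$, such that a Frobenius element at $\mathfrak{q}_i$ agrees with $\tau_i$ on $L(\mu_{p^N},(\cO_L^\times)^{1/p^N})$ and in $\mathfrak{X}/p^N$. The place $q_i$ of $k$ below $\mathfrak{q}_i$ splits completely in $L$, and its norm is congruent to $1$ modulo $p^N$.

Choose $\pi_i\in eL^\times$ with divisor $h\cdot e\mathfrak{q}_i$. By global reciprocity, the image of $\pi_i$ in $B_L$ satisfies $\rec(\pi_i)\equiv h\rec(z_i)$ modulo $p^Nh\cdot e\mathfrak{X}$, and $h\cdot e\mathfrak{X}\subseteq\rec(B_L)$. After changing $\pi_i$ by an element of $U$, we may therefore assume that
\begin{equation}\label{eq:pi} \pi_i\equiv hz_i\pmod{p^NB_L}.\end{equation}

\emph{Step 4: an extension of degree $p^N$.} The continuous homomorphisms $\lambda:k_p^\times\to\ZZ_p$ with $\lambda(p)=0$ reduce modulo $p$ to an $n$-dimensional space of characters. The group $\Gal((EF_0)_w/k_p)$ is generated by at most $2|G|<n$ elements. So we can choose $\lambda$ whose reduction does not factor through this group.

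We apply Lemma \ref{lem:GW} with the character $\lambda$ modulo $p^N$ at the $p$-adic place, the trivial character at the real place and, at each $q_i$, a character of order $p^N$ whose restriction to the units has order $p^N$. (If $p=2$, then $2$ is a square in $k_{q_i}$, so the hypothesis of the lemma holds.) Let $k_\nu/k$ be the resulting cyclic extension of degree $p^N$, with group $\Delta$. We set $k':=Mk_\nu$ and $L':=Ek'$. Then $k'/k$ is cyclic, and the choices of $\lambda$ and $m$ imply claim (i).

Let $S$ be the set of places of $L$ that are archimedean, $p$-adic or ramified in $L'$. The archimedean places split in $L'$, and the places above the $q_i$ are totally ramified. Every other place in $S$ lies above a place of $k$ that does not split in $M$. As $m\nmid p|G|$, such a place, and each place of $L'$ above it, is fixed by $C$.

The target of the map $\varrho$ in Lemma \ref{lem:norm} is therefore $(\cO[G]/p^N)^t$. On the units at $\mathfrak{q}_i$, the local reciprocity map is the $p^N$-th power residue symbol, up to an isomorphism $\Delta\cong\ZZ/p^N$. With suitable normalizations, the restriction of $\varrho$ to $U$ is thus $\sigma$ modulo $p^N$, and so $|\cok(\varrho)|\le|\cok(\sigma)|$. By Lemma \ref{lem:norm}, there is a power $h'$ of $p$, \emph{independent of $N$}, with
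\begin{equation}\label{eq:norms} h'\ker(\varrho)\subseteq\N_{L'/L}(V),\qquad\text{where }V:=e\cO_{L',S}^\times.\end{equation}

The elements $u_i$ belong to $\ker(\varrho)$. Since $h$ annihilates $\cok(\sigma)$, there are also elements $u_i'\in U$ for which $y_i:=h\pi_i-u_i'$ belongs to $\ker(\varrho)$. We write $x_0,\dots,x_r$ for the $r+1$ elements
\[ \cN u_1,\ \dots,\ \cN u_{r-t},\ \cN_ay_1,\ \cN y_1,\ \dots,\ \cN y_t\]
of $B$. By \eqref{eq:inW} and \eqref{eq:pi}, the last $t+1$ of them are congruent modulo $(W\cap B)+p^NB$ to $h^2$ times the vectors in \eqref{eq:indep}.

Choose $\theta_0,\dots,\theta_r\in\Hom_\cO(B,\cO)$, independently of $N$, as follows. The first $r-t$ have non-zero determinant on the vectors $\cN u_i$. The remaining $t+1$ vanish on $W\cap B$ and have non-zero determinant on the vectors in \eqref{eq:indep}. Then the matrix $(\theta_i(h'x_j))_{i,j}$ is block triangular, and its determinant is congruent modulo $p^N$ to a non-zero element of $\cO$ that does not depend on $N$. We now fix $N$ so large that
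\begin{equation}\label{eq:det} \det(\theta_i(h'x_j))\notin p^N\cO.\end{equation}

\emph{Step 5: passage to a non-trivial character.} Set $B':=e(k'_p)^{\times,\wedge}$. By \eqref{eq:norms}, each $h'x_j$ is the norm of an element $\tilde x_j$ of $\cN(V)\cup\cN_a(V)\subseteq B'$. The $\cO$-module $B'$ is torsion-free and $B=(B')^\Delta$, so each $\theta_i$ extends to an $\cO$-linear map $\theta_i':B'\to\cO$. The map
\[ \tilde\theta_i:B'\to\cO[\Delta],\qquad x\mapsto{\sum}_{g\in\Delta}\theta_i'(g^{-1}x)g\]
is $\cO[\Delta]$-linear, and the augmentation of $D:=\det(\tilde\theta_i(\tilde x_j))$ is the determinant in \eqref{eq:det}. In particular, $D$ is not a multiple of $\sum_{g\in\Delta}g$. Hence $\xi(D)\neq0$ for some non-trivial character $\xi$ of $\Delta$, with values in an algebraic closure $\Phi^c$ of $\Phi$.

For an $\cO[\Delta]$-module $X$ we set $X_\xi:=\Phi^c\otimes_{\cO[\Delta],\xi}X$. We have shown that the $r+1$ elements $\tilde x_j$ are linearly independent in $B'_\xi$. Each finite place of $L'$ above $S$ is fixed by either $\Delta$ or $C$, and so $V_\xi=(e\cO_{L'}^\times)_\xi$. If claim (ii) were false, then all of the $\tilde x_j$ would lie in the image of $(e\cO_{k'}^\times)_\xi$. But this space has dimension $r$, because the archimedean places of $k$ split completely in $k'$. This contradiction proves claim (ii).
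\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}
We show by induction that, for $0\le i\le|P|-1$, there exist an admissible abelian extension $F/k$, with group generated by at most $i$ elements, and an element $\ell\in H(F)$ for which $\beta_\ell$ has rank at least $i$. For $i=0$ we take $F=k$.

Let $(F_0,\ell_0)$ be such a pair for some $i<|P|-1$. We may assume that $\beta_{\ell_0}$ has rank exactly $i$, and so can choose a non-constant $a\in\ZZ_p^P$ orthogonal to its image. Take $k'$ and $e$ as in Proposition \ref{prop:key}. The unique $p$-adic place of $k'$ is Galois invariant, so $e\cO_{k'}[1/p]^\times=e\cO_{k'}^\times$. Claim (ii) of that result therefore gives $u\in e\cO_{Ek'}^\times$ and $\ell_1\in H(k')$ with $\ell_1=\ell_1\circ e$ and $\ell_1(\cN_au)\neq0$. We set
\[ F:=F_0k'\quad\text{and}\quad\ell:=\ell_0\circ\N_{F/F_0}+\ell_1\circ\N_{F/k'}\in H(F).\]
Since $\ell_1$ vanishes on $k_p^\times$, one has $\beta_\ell(x)=[F:F_0]\beta_{\ell_0}(x)$ for all $x\in\cO_{EF_0}[1/p]^\times$. Since $e$ has augmentation zero, $\N_{F/F_0}$ annihilates each $\N_wu$, and so
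\[ a\cdot\beta_\ell(u)=[F:k']\ell_1(\cN_au)\neq0.\]
The image of $\beta_\ell$ thus strictly contains that of $\beta_{\ell_0}$, and this completes the induction.

Take $F$ as obtained for $i=|P|-1$. The elements $\ell$ for which $\beta_\ell$ has rank $|P|-1$ form a non-empty Zariski open subset of $H(F)$. For each finite place $v$ of $F$, the elements that vanish on $G_v$ form a proper subspace, as $v$ does not split completely in $F^{\cyc}$. By Baire's theorem, the open subset contains an element that lies in none of these subspaces. By Lemma \ref{lem:crit}, the associated $\ZZ_p$-extension has the required properties.\qed

\section{Main conjectures and derivative formulas}\label{sec:conj}

In this section we express each of the conjectures in terms of a single function on Artin characters. The computations are those of \cite{BKS2} and \cite{BS}, arranged so as to keep track of one character at a time. We fix a number field $K$, and $k$ now denotes an arbitrary finite extension of $K$.

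\subsection{Leading terms}
Let $L/k$ be a finite Galois extension, of group $G$. For an automorphism $\alpha$ of a finitely generated $\CC_p[G]$-module, we write $\Det(\alpha)(\rho)$ for the component of its reduced norm at an irreducible character $\rho$, and extend this multiplicatively to virtual characters. In particular, $\Det(u)(\rho)=\det\rho(u)$ for a unit $u$. The group $K_0(\ZZ_p[G],\CC_p[G])$ is the quotient of the group of $\CC_p^\times$-valued homomorphisms on the virtual characters of $G$ by $\Det(\ZZ_p[G]^\times)$.

Let $S$ be a finite set of places of $k$ that contains the archimedean, $p$-adic and ramified places, and let $T$ be a non-empty finite set of places disjoint from $S$. We use the $p$-completion of the complex $C_{L,S,T}$ of \cite[Lem.~5.1]{BS}. It is represented by an endomorphism $\phi$ of $\ZZ_p[G]^d$. The kernel of $\phi$ is the $p$-completed group of $(S,T)$-units. Its cokernel is an extension of the module $X_{L,S}$ of $\ZZ_p$-divisors of degree zero above $S$ by the $p$-part of the $(S,T)$-class group.

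The Dirichlet regulator $R$, given by $u\mapsto-\sum_w\log|u|_w\cdot w$, induces an isomorphism $\CC_p\otimes\ker(\phi)\cong\CC_p\otimes\cok(\phi)$. After choosing splittings, $R$ and $\phi$ combine to give an automorphism $\langle R,\phi\rangle$ of $\CC_p[G]^d$. We set
\[ f_\phi(\rho):=L^*_{S,T}(\check\rho,0)/\Det\langle R,\phi\rangle(\rho),\]
where $L^*_{S,T}(\check\rho,0)$ is the leading term at zero of the $(S,T)$-modified $L$-series of the contragredient of $\rho$. Then $\TNC(L/k)$ asserts that the class of $f_\phi$ in $K_0(\ZZ_p[G],\CC_p[G])$ vanishes (see \cite[\S10.1]{BS}). This class is independent of $S$, $T$ and $\phi$, and is compatible with passage to subgroups and to quotients of $G$ (see \cite[\S4]{BF} and \cite[\S3]{BKS1}).

The cosets $f_\phi\cdot\Det(\ZZ_p[\Gal(L/K)]^\times)$ form an inverse system of non-empty compact sets as $L$ runs over the finite Galois extensions of $K$. We fix an element $f:\mathrm{R}(K)\to\CC_p^\times$ of the limit, and set
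\[ f_k:=f\circ\Ind_k^K:\mathrm{R}(k)\to\CC_p^\times.\]
For every finite Galois extension $L/k$, the restriction of $f_k$ to the characters of $\Gal(L/k)$ then represents the above class.

\subsection{Main conjectures}
Let $\cK/k$ be a $p$-adic Lie extension of rank one, with group $\cG$, and set $\Lambda:=\ZZ_p[[\cG]]$. Take $S$ and $T$ as above, with $S$ containing the places that ramify in $\cK$, and let $v_1,\dots,v_r$ be the places in $S$ that split completely in $\cK$. For an irreducible character $\rho$ of $\cG$, realized on a space $V_\rho$, one has
\[ r_S(\rho):=\ord_{s=0}L_S(\rho,s)={\sum}_{v\in S}\dim V_\rho^{G_v}-\dim V_\rho^{\cG}\ \geq\ r\rho(1).\]
We call $\rho$ \emph{$S$-minimal} if equality holds.

Fix $v'\in S\setminus\{v_1,\dots,v_r\}$, list the remaining places of $S$ as $v_{r+1},v_{r+2},\dots$, and fix a place $w_i$ of $\cK$ above each $v_i$. By \cite[Prop.~8.2]{BS}, the complexes for the finite layers of $\cK/k$ are obtained from one endomorphism $\phi$ of $\Lambda^d$. Moreover, the natural map from $\cok(\phi)$ to the module of divisors above $S\setminus\{v'\}$ sends the $i$-th basis vector to $w_i$ if $i<|S|$, and to zero otherwise. We write $\phi_i:\Lambda^d\to\Lambda$ for the coordinates of $\phi$, so that $\phi_1=\dots=\phi_r=0$. By compactness, the functions $f_\phi$ and $f_k$ on the characters of $\cG$ differ by an element of $\Det(\Lambda^\times)$.

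Let $\eta$ be the compatible system of elements of the $r$-th reduced exterior powers of the modules $\ZZ_p[\Gal(L/k)]^d$ that is defined by
\[ (\theta_1\wedge\dots\wedge\theta_r)(\eta)=\Nrd(\theta_1,\dots,\theta_r,\phi_{r+1},\dots,\phi_d)\]
for linear forms $\theta_i$. Let $\varepsilon$ be the system of Rubin--Stark elements of rank $r$. At each layer, the regulator sends $\varepsilon$ to $\bigwedge_{i\le r}(w_i-w_{v'})$ times the central element whose $\rho$-component is the value at zero of $s^{-r\rho(1)}L_{S,T}(\check\rho,s)$. By \cite[Rem.~8.3]{BS}, the main conjecture for $(\cK/k,S,T)$ asserts that $\varepsilon=\Nrd(u_\phi)\eta$ for some $u_\phi\in\Lambda^\times$.

\begin{lemma}\label{lem:MC}
The main conjecture holds for $(\cK/k,S,T)$ if and only if there exists $u\in\Lambda^\times$ with $f_k(\rho)=\Det(u)(\rho)$ for every $S$-minimal character $\rho$ of $\cG$.
\end{lemma}

\begin{proof}
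If $\rho$ is not $S$-minimal, then the $\rho$-components of both $\varepsilon$ and $\eta$ vanish (see \cite[Rem.~6.11 and Prop.~6.16(ii)]{BS}). If $\rho$ is $S$-minimal, then the regulator sends these components to $L^*_{S,T}(\check\rho,0)$ and $\Det\langle R,\phi\rangle(\rho)$ times the same non-zero vector. Hence $\varepsilon=\Nrd(u_\phi)\eta$ if and only if $f_\phi(\rho)=\Det(u_\phi)(\rho)$ for all $S$-minimal $\rho$. Since $f_\phi/f_k\in\Det(\Lambda^\times)$, the claim follows.
\end{proof}

In particular, the conjecture does not depend on $T$, and its validity for the smallest possible $S$ implies its validity for all $S$. We denote this case by $\MC(\cK/k)$.

\subsection{Derivative formulas}\label{sec:DF}
Let $\chi$ be a linear character of $G_k$ and $k_\infty/k$ a $\ZZ_p$-extension in which no finite place splits completely. We set $L:=k_\chi$ and $\cK:=Lk_\infty$, and fix a topological generator $\gamma$ of $\Gal(\cK/L)$. We assume $\MC(\cK/k)$; this will hold whenever we use the derivative formula.

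Choose $S$ and a finite place $v'\in S$ so that $\chi(G_{v'})\neq1$ if $\chi\neq1$. The places $v_1,\dots,v_r$ are now the archimedean places that split in $L$. We order the others so that $\Sigma':=\{v_{r+1},\dots,v_{r'}\}$ is the set of finite places in $S\setminus\{v'\}$ that split completely in $L$. Let $U_\chi$ and $U'_\chi$ be the $\chi$-components of $\CC_p\otimes\cO_{L,S}^\times$ and $\CC_p\otimes\cO_{L,S\setminus\Sigma'}^\times$. They have dimensions $r'$ and $r$ respectively.

For $r<i\le r'$ there are two linear forms on $U_\chi$. The first, $\ord_i$, is induced by $u\mapsto\sum_{g}\ord_{w_i}(g^{-1}u)g$. The second is the Bockstein map $\beta_i$: one has $\phi_i=(\gamma-1)\hat\phi_i$ for a unique $\hat\phi_i:\Lambda^d\to\Lambda$, and $\beta_i$ is induced by $\hat\phi_i$ (see the proof of \cite[Lem.~9.6]{BS}). We regard elements of exterior powers as alternating forms on dual spaces. Inserting these linear forms as the last $r'-r$ arguments gives maps
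\[ \ord:{\bigwedge}^{r'}U_\chi\xrightarrow{\ \sim\ }{\bigwedge}^rU'_\chi\quad\text{and}\quad\beta:{\bigwedge}^{r'}U_\chi\to{\bigwedge}^rU_\chi.\]

One has $\eta=(\gamma-1)^{r'-r}\hat\eta$ in $\bigwedge^r\Lambda^d$, where $\hat\eta$ is defined by replacing $\phi_i$ with $\hat\phi_i$ for $r<i\le r'$. So $\varepsilon$ is also divisible by the non-zero-divisor $(\gamma-1)^{r'-r}$, and we write $\partial\varepsilon_\chi$ for the $\chi$-component of the quotient. Let $\varepsilon'_\chi\in\bigwedge^rU'_\chi$ be the $\chi$-component of the Rubin--Stark element of rank $r$ for $(L/k,S\setminus\Sigma',T)$. The $\chi$-component of the Generalized Gross--Stark Conjecture \cite[Conj.~9.7]{BS} is the equality
\begin{equation}\label{eq:DF} \partial\varepsilon_\chi=(\beta\circ\ord^{-1})(\varepsilon'_\chi).\end{equation}
We say that $\DF(\chi,k_\infty/k)$ holds if \eqref{eq:DF} is true for some choice of $S$, $T$, $v'$ and $\gamma$.

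\begin{lemma}\label{lem:DF}
Let $u$ be as in Lemma \ref{lem:MC}. If $f_k(\chi)=\chi(u)$, then \eqref{eq:DF} holds. The converse is true if $\GK(\cK/L)$ holds.
\end{lemma}

\begin{proof}
Choose $u_0\in\Lambda^\times$ with $f_\phi=f_k\Det(u_0)$ and set $u_\phi:=uu_0$. Then $\varepsilon=u_\phi\eta$, and so $\partial\varepsilon_\chi=\chi(u_\phi)\hat\eta_\chi$.

The $\chi$-components of $\phi_1,\dots,\phi_{r'}$ vanish, and $U_\chi$ is the common kernel of those of $\phi_{r'+1},\dots,\phi_d$. The form
\[ x:(\theta_1,\dots,\theta_{r'})\mapsto\det(\theta_1,\dots,\theta_{r'},\phi_{r'+1},\dots,\phi_d)\]
is thus a basis of $\bigwedge^{r'}U_\chi$, and $\beta(x)=\hat\eta_\chi$. If $R_i$ is the coordinate of the regulator at $w_i$, then $x(R_1,\dots,R_{r'})=\Det\langle R,\phi\rangle(\chi)$. In addition, $R_i=\log(\N v_i)\ord_i$ for $r<i\le r'$, and
\[ L^*_{S,T}(\check\chi,0)=L^*_{S\setminus\Sigma',T}(\check\chi,0){\prod}_{r<i\le r'}\log(\N v_i).\]
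It follows that $\ord(f_\phi(\chi)x)=\varepsilon'_\chi$ (cf.\ \cite[Prop.~5.2]{Ru}). So \eqref{eq:DF} is equivalent to
\[ (\chi(u_\phi)-f_\phi(\chi))\hat\eta_\chi=0.\]
It remains to show that $\GK(\cK/L)$ implies $\hat\eta_\chi\neq0$.

The localization $\Lambda_\chi$ of $\Lambda$ at the kernel of $\chi$ is a discrete valuation ring with uniformizer $\gamma-1$. There is an exact sequence
\[ 0\to A_S^T(\cK)\to\cok(\phi)\to X_{\cK,S}\to0,\]
whose outer terms are the limits of the $(S,T)$-class groups and of the modules of divisors. The limit of the $S$-class groups is a quotient of $A(\cK)$, and the limit of the $p$-parts of the unit groups of the residue fields above $T$ has finite coinvariants. Hence $A_S^T(\cK)$ has finite coinvariants, and its localization vanishes by Nakayama's Lemma.

The localization of $X_{\cK,S}$ is $\Lambda_\chi^r\oplus(\Lambda_\chi/(\gamma-1))^{r'-r}$, with generators given by $w_1,\dots,w_{r'}$. The localized image of $\phi$ is therefore
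\[ 0^r\oplus((\gamma-1)\Lambda_\chi)^{r'-r}\oplus\Lambda_\chi^{d-r'}.\]
This means that $(\hat\phi_{r+1},\dots,\hat\phi_{r'},\phi_{r'+1},\dots,\phi_d)$ maps $\Lambda_\chi^d$ onto $\Lambda_\chi^{d-r}$, and so $\hat\eta_\chi\neq0$.
\end{proof}

\section{The equivariant Tamagawa Number Conjecture for $\mathbb{G}_m$}\label{sec:main}

In this section we combine Theorem \ref{thm:B} with the results of \S\ref{sec:conj}.

\subsection{Statement of the main result}
Let $E/K$ be a finite Galois extension of number fields. We fix $n$, $F$ and $F_\infty$ by applying Theorem \ref{thm:B} to the normal closure of $E$ over $\QQ$.

\begin{theorem}\label{thm:main}
Assume that either $p$ is odd or no archimedean place ramifies in $E/K$. Assume also that
\begin{itemize}
\item[(a)] $\MC(L^{\cyc}/k)$ holds for each Galois extension $L/k$ with $p$-elementary group and $K\subseteq k\subseteq L\subseteq E$;
\item[(b)] $\MC(L^{\cyc}/k)$ holds for each abelian extension of number fields $L/k$ with $K\subseteq k\subseteq L\subseteq EF_\infty(\mu_n)$;
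\item[(c)] $\DF(\chi|_{kF},kF_\infty/kF)$ holds for each intermediate field $k$ of $E/K$ and each linear character $\chi$ of $\Gal(E/k)$.
\end{itemize}
Then $\TNC(E/K)$ holds.
\end{theorem}

\begin{remark}
Hypotheses (b) and (c) concern only abelian extensions. If the Sylow $p$-subgroups of $\Gal(E/K)$ are abelian, then (a) is contained in (b), and so no non-commutative conjecture is required.
\end{remark}

\subsection{Regular characters}
In the sequel $\kappa$ denotes a character of $\Gamma_k$, and `almost all' means all but finitely many.

\begin{definition}
An element $\rho$ of $\mathrm{R}(k)$ is \emph{regular} if there exist a finite extension $\cO$ of $\ZZ_p$ and $g\in\cO[[\Gamma_k]]^\times$ such that $f_k(\rho\kappa)=\kappa(g)$ holds both for $\kappa=1$ and for almost all $\kappa$.
\end{definition}

\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[(i)] The regular elements form a subgroup of $\mathrm{R}(k)$. If $k'/k$ is finite and $\rho\in\mathrm{R}(k')$ is regular, then so is $\Ind_{k'}^k\rho$.
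\item[(ii)] Let $\rho$ be a character of $\Gal(L/k)$ and $u$ a unit of $\ZZ_p[[\Gal(L^{\cyc}/k)]]$ with $f_k(\rho\kappa)=\Det(u)(\rho\kappa)$ for almost all $\kappa$. Then $\rho$ is regular if and only if $f_k(\rho)=\Det(u)(\rho)$.
\item[(iii)] Let $\chi$ be a linear character of $G_k$ with $\chi(G_v)\neq1$ for every $p$-adic place $v$. If $\MC(k_\chi^{\cyc}/k)$ holds, then $\chi$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) holds because $\Gamma_{k'}$ is an open subgroup of $\Gamma_k$ and $\Ind(\rho)\kappa=\Ind(\rho\cdot\kappa|_{k'})$.

For claim (ii), realize $\rho$ over a ring $\cO$, and let $g$ be the determinant of the image of $u$ under the representation over $\cO[[\Gamma_k]]$ that sends $\sigma$ to $\rho(\sigma)\cdot\sigma|_{k^{\cyc}}$. Then $\Det(u)(\rho\kappa)=\kappa(g)$ for all $\kappa$. By the Weierstrass Preparation Theorem, an element of $\cO[[\Gamma_k]]$ is determined by its values at almost all $\kappa$, and the claim follows.

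For claim (iii), take the smallest possible $S$. Each finite place in $S$ is $p$-adic or ramified in $k_\chi$, so $\chi$ is $S$-minimal. No finite place splits completely in $k^{\cyc}$, so $\chi\kappa$ is also $S$-minimal for almost all $\kappa$. Now apply Lemma \ref{lem:MC} and claim (ii).
\end{proof}

The next result transfers information from an arbitrary $\ZZ_p$-extension to the cyclotomic one.

\begin{proposition}\label{prop:transfer}
Let $\chi$, $k_\infty$, $L$ and $\cK$ be as in \S\ref{sec:DF}, and assume $\MC((L')^{\cyc}/k)$ for each finite extension $L'$ of $L$ in $\cK$. Then $\MC(\cK/k)$ holds. If also $\DF(\chi,k_\infty/k)$ and $\GK(\cK/L)$ hold, then $\chi$ is regular.
\end{proposition}

\begin{proof}
Fix any set $S$ that is permitted for $\cK/k$, and set $\tilde\cG:=\Gal(\cK k^{\cyc}/k)$. The same $r$ archimedean places split completely in $\cK$ and in each field $(L')^{\cyc}$, and no finite place does.

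For each $L'$, consider the set of units $\tilde u$ of $\ZZ_p[[\tilde\cG]]$ that satisfy $f_k(\psi)=\psi(\tilde u)$ for all characters $\psi$ of $\Gal((L')^{\cyc}/k)$ with $r_S(\psi)=r$. By Lemma \ref{lem:MC} these compact sets are non-empty, and they decrease as $L'$ grows. Hence there is a unit $\tilde u$ with $f_k(\psi)=\psi(\tilde u)$ for every linear character $\psi$ of $\tilde\cG$ with $r_S(\psi)=r$. Its image in $\ZZ_p[[\Gal(\cK/k)]]$ satisfies the criterion of Lemma \ref{lem:MC}, which proves $\MC(\cK/k)$.

Now take $S$ to be a set for which \eqref{eq:DF} holds. Then Lemma \ref{lem:DF} gives $f_k(\chi)=\chi(\tilde u)$. Since $r_S(\chi\kappa)=r$ for almost all $\kappa$, Lemma \ref{lem:reg}(ii) shows that $\chi$ is regular.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\subsubsection{}
We first show that, for each intermediate field $k$ of $E/K$, every character of $\Gal(E/k)$ is regular. By Brauer's induction theorem and Lemma \ref{lem:reg}(i), it suffices to treat a linear character $\chi$.

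Theorem \ref{thm:B}(iii) gives $\GK(k_\chi F_\infty/k_\chi F)$. By (b), (c) and Proposition \ref{prop:transfer}, the character $\chi|_{kF}$ is therefore regular.

Set $k_1:=k(p^{1/n})$. Then $kF/k_1$ is abelian and
\[ \Ind_{kF}^{k_1}(\chi|_{kF})=\chi|_{k_1}+{\sum}_{\mu\neq1}\chi|_{k_1}\mu,\]
where $\mu$ runs over the characters of $\Gal(kF/k_1)$. By Theorem \ref{thm:B}(i), each $\mu\neq1$ is non-trivial on the decomposition group of every $p$-adic place of $Ek_1$, whereas $\chi$ is trivial there. So $\chi|_{k_1}\mu$ is regular, by (b) and Lemma \ref{lem:reg}(iii). Hence $\chi|_{k_1}$ is regular.

Next set $k_2:=k(\mu_n)$. The group $\Gal(k_1k_2/k)$ is a semidirect product $\ZZ/n\rtimes H$ with $H\subseteq(\ZZ/n)^\times$, and so
\[ \Ind_{k_1}^k(\chi|_{k_1})=\chi+{\sum}_\mu\Ind_{k_2}^k(\chi|_{k_2}\mu),\]
where $\mu$ now runs over representatives of the $H$-orbits of non-trivial characters of $\Gal(k_1k_2/k_2)$. The prime $n$ divides neither the ramification indices of $k_2$ above $p$ nor the order of $\chi$. Each character $\chi|_{k_2}\mu$ is thus ramified at every $p$-adic place, and so is regular by (b) and Lemma \ref{lem:reg}(iii). It follows that $\chi$ is regular.

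\subsubsection{}
We next prove $\TNC(L/k)$ for each extension $L/k$ as in (a). Write $\Gal(L/k)=C\times\Pi$, with $C$ cyclic of order prime to $p$ and $\Pi$ a $p$-group.

The ring $\ZZ_p[C\times\Pi]$ is a direct product indexed by the subgroups $C'$ of $C$, where the factor for $C'$ carries the irreducible characters whose restriction to $C$ has kernel $C'$. This factor is also a direct factor of $\ZZ_p[(C/C')\times\Pi]$. After replacing $L$ by $L^{C'}$, it is therefore enough to find a unit $u$ with $f_k(\rho)=\Det(u)(\rho)$ for all irreducible $\rho$ that are faithful on $C$.

Let $u$ be the unit given by $\MC(L^{\cyc}/k)$ and Lemma \ref{lem:MC}. If an archimedean place $v$ ramifies in $L/k$, then $p$ is odd. In this case $G_v$ is the subgroup of order two in $C$, and its generator acts on $V_\rho$ as $-1$. If $v$ is a finite place, then $G_v$ has open image in $\Gamma_k$, and so $V_{\rho\kappa}^{G_v}=0$ for almost all $\kappa$. Hence $\rho\kappa$ is $S$-minimal, and $f_k(\rho\kappa)=\Det(u)(\rho\kappa)$, for almost all $\kappa$. Since $\rho$ is regular, Lemma \ref{lem:reg}(ii) gives $f_k(\rho)=\Det(u)(\rho)$, as required.

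\subsubsection{}
Finally set $G:=\Gal(E/K)$. Cyclic groups are $p$-elementary. The previous step therefore shows that, on the linear characters of the subgroups of $G$, the functions $f_k$ take values in the units of $\QQ_p^c$ and commute with $\Gal(\QQ_p^c/\QQ_p)$. By Brauer induction the same is true of $f$ on all characters of $G$. This means that the class of $f$ lies in the torsion subgroup of $K_0(\ZZ_p[G],\QQ_p[G])$.

An element of this torsion subgroup vanishes if its image for every $p$-elementary subquotient of $G$ vanishes (see \cite[Prop.~9]{GRW} and \cite[Th.~4.1]{Bu}). The previous step verifies this condition, and so $\TNC(E/K)$ holds.\qed

\subsection{The proof of Theorem \ref{thm:A}}
That (ii) implies (i) follows by applying Theorem \ref{thm:main} to each extension $L/k$.

Conversely, assume (i), and let $\cK/k$ be any $p$-adic Lie extension of rank one. By applying (i) to the finite layers of $\cK/k$ and using compactness, we obtain a unit $u$ of $\ZZ_p[[\Gal(\cK/k)]]$ with $f_k=\Det(u)$ on all characters of $\Gal(\cK/k)$. Lemma \ref{lem:MC} then gives $\MC(\cK/k)$, and Lemma \ref{lem:DF} gives \eqref{eq:DF} for every choice of the auxiliary data.\qed

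\begin{remark}\label{rem:sharp}
The derivative formula cannot be omitted by any argument that uses only Artin formalism, the main conjectures and the analytic class number formula. To see this, take $K=\QQ$ and suppose that $f$ satisfies all of the conjectures. Let $\rho$ and $\rho'$ be distinct Galois conjugate irreducible characters of $G_\QQ$ that are trivial on the decomposition groups at $p$. Multiply $f(\rho)$ by $p$ and $f(\rho')$ by $p^{-1}$, and leave the values at other irreducible characters unchanged.

This does not alter $f$ on permutation characters. If $\psi$ is a non-trivial $S$-minimal character for some $\cK/k$, then $V_\psi$ has no invariants under $G_v$ for a $p$-adic place $v$ that ramifies in $\cK$. So neither $\rho$ nor $\rho'$ occurs in $\Ind_k^\QQ\psi$. The new function thus satisfies the criterion of Lemma \ref{lem:MC} for every $\cK/k$. However, its value at $\rho$ is not a unit, so its class for $\QQ_\rho/\QQ$ does not vanish.
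\end{remark}

\end{document}
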